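\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.45cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem (Theorem \ref{demushkin})}
\newtheorem*{thmB}{Theorem (Theorems \ref{fg} and \ref{simple})}
\newtheorem*{thmC}{Theorem (Theorems \ref{notfp} and \ref{notcp})}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title{Mapping Class Groups and Simple Envelopes of Demushkin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

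\begin{abstract}
Let $p$ be a prime. We show that an infinite Demushkin pro-$p$ group is an open subgroup of a compactly generated simple locally compact group if and only if it is the pro-$p$ completion of the fundamental group $\pi$ of a closed orientable surface of genus at least two. To construct the simple group, we prove that the orientation-preserving $p$-commensurator of $\pi$ is finitely generated and simple. We then use the Weil--Petersson form to show that this commensurator is not finitely presented, and that its completion is not compactly presented.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local structure of simple totally disconnected locally compact groups. Such a group has a compact open subgroup, well defined up to commensurability, and Barnea, Ershov and Weigel (\cite{BEW}) asked which profinite groups arise in this way. The question is most delicate when the simple group is required to be compactly generated. In that case a compact open subgroup cannot be solvable (\cite{Wi}), and has only finitely many isomorphism types of composition factors (\cite{CRW}). Among pro-$p$ groups satisfying Poincar\'e duality, the classical examples come from simple algebraic groups over $p$-adic fields, and are $p$-adic analytic.

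We answer the question for Poincar\'e duality pro-$p$ groups of dimension two, that is, for infinite Demushkin groups. This class contains the pro-$p$ completions of surface groups and the maximal pro-$p$ Galois groups of $p$-adic fields containing the $p$-th roots of unity. Its members of rank at least three are not $p$-adic analytic.

\begin{thmA}
An infinite Demushkin pro-$p$ group is an open subgroup of a compactly generated topologically simple group if and only if it is the pro-$p$ completion of the fundamental group of a closed orientable surface of genus at least two. In this case the larger group may be chosen abstractly simple.
\end{thmA}

Necessity follows quickly from the action on the dualizing module, so the substance of the theorem is the construction. Let $\pi$ be a surface group as above, and let $\Pi$ be its pro-$p$ completion. We work with the group $\Gamma$ of germs of orientation-preserving isomorphisms between subgroups of $\pi$ which are open in the pro-$p$ topology. It is a subgroup of the commensurator of $\pi$, which was studied by Biswas--Nag--Sullivan (\cite{BNS}) and Odden (\cite{Od}), and which is not virtually simple (\cite{BELRVW}; see also \cite{LB}).

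The closest earlier work is that of Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel (\cite{BELRVW}) on a free group $F$. They show that the $p$-commensurator of $F$ is generated by the automorphism groups of the $p$-open subgroups, and that it and its completion have simple subgroups of index at most two. They also construct compactly generated simple groups with an open subgroup which is a quotient of the pro-$p$ completion of $F$. They leave open whether this quotient is proper, and with it Problem 20.5.2 of \cite{CM}. Our choice of $\Gamma$ and of its completion follows theirs, as does Lemma \ref{trans}. The difficulty is that $\Gamma$ is given by infinitely many automorphism groups, one for each cover of the surface, while compact generation allows only finitely many.

We overcome this by showing that the mapping classes of a cover can be assembled from those of smaller covers. More precisely, we exhibit a surface with two commuting free symmetries of order $p$ whose centralizers generate the whole mapping class group (Proposition \ref{key}). An induction on the degree of the cover then shows that two automorphism groups suffice.

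\begin{thmB}
The group $\Gamma$ is finitely generated and simple. If $\pi$ has genus at least four and $U$ is a normal subgroup of index $p$, then $\Gamma$ is generated by $\Aut^+(\pi)$ and $\Aut^+(U)$.
\end{thmB}

In particular, every closed orientable surface group of genus at least two is a commensurated subgroup of a finitely generated simple group. The locally compact group in the first theorem is the subgroup $G$ of the commensurator of $\Pi$ generated by $\Gamma$ and $\Pi$.

Finally, we turn to relations. The first Miller--Morita--Mumford class, divided by the Euler characteristic, is compatible with passage to covers. It therefore defines a cohomology class of $\Gamma$, whose periods have unbounded denominators.

\begin{thmC}
The group $H_2(\Gamma;\Z)$ is not finitely generated. The group $\Gamma$ is not finitely presented, and $G$ is not compactly presented.
\end{thmC}

\noindent\textbf{Remark on Terminology.} Following \cite{BEW}, an \emph{envelope} of a profinite group $D$ is a topological group containing $D$ as an open subgroup. A topological group is \emph{topologically simple} if it has no proper nontrivial closed normal subgroup. The word \emph{simple} on its own always refers to the underlying abstract group.

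\section{Notation}

\subsection{General Notation}

Fix a prime $p$ (we allow $p=2$) and a closed oriented surface $\Sigma$ of genus $g\geq 2$, and put $\pi:=\pi_1(\Sigma)$. The group $\pi$ is torsion-free, has trivial center, and is residually a finite $p$-group (\cite{Ba}). Centralizers of nontrivial elements are cyclic, so roots in $\pi$ are unique. We write $[x,y]=xyx^{-1}y^{-1}$.

A subgroup $U\leq\pi$ is \emph{$p$-open} if it contains a normal subgroup of $\pi$ of $p$-power index. Its index is then $p^n$, and we call $n$ the \emph{level} of $U$. If $n\geq1$, then $U$ is normal in some $p$-open subgroup of level $n-1$. A subgroup of $U$ is $p$-open in $U$ if and only if it is $p$-open in $\pi$. We denote by $\Sigma_U$ the oriented cover of $\Sigma$ attached to $U$. Its genus, which we also call the genus of $U$, is
$$g_U=1+p^n(g-1).$$
In particular, isomorphic $p$-open subgroups have the same level.

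An isomorphism $U\to U'$ between $p$-open subgroups \emph{preserves orientation} if it carries the fundamental class of $\Sigma_U$ to that of $\Sigma_{U'}$. This may be tested after restriction to any $p$-open subgroup of $U$.

\begin{defn}
We let $\Gamma$ denote the group of orientation-preserving isomorphisms between $p$-open subgroups of $\pi$, two of which are identified if they agree on a $p$-open subgroup. For $U$ $p$-open, we let $A(U)\leq\Gamma$ denote the image of the group $\Aut^+(U)$ of orientation-preserving automorphisms of $U$.
\end{defn}

The group $\Gamma$ is unchanged if $\pi$ is replaced by a $p$-open subgroup. By uniqueness of roots, an isomorphism $U\to U'$ which represents the identity of $\Gamma$ is the identity map. Hence $A(U)\cong\Aut^+(U)$, and we may regard $\pi$ as a subgroup of $\Gamma$ by means of inner automorphisms. If $\gamma\in\Gamma$ is represented by $\varphi:U\to U'$, then
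\begin{equation}\label{conj}
\gamma u\gamma^{-1}=\varphi(u)\qquad\text{for all } u\in U.
\end{equation}
It follows that $A(U)$ is the normalizer of $U$ in $\Gamma$.

\subsection{Mapping Class Groups}

For a compact connected oriented surface $R$, we write $\Mod(R)$ for the group of isotopy classes of orientation-preserving homeomorphisms fixing the boundary pointwise. Curves are simple and closed, and $T_c$ is the Dehn twist about $c$. We use the following facts, all of which may be found in \cite{FM}.

\begin{enumerate}[(M1)]
\item For $x\in\Sigma_U$, we have $A(U)\cong\Mod(\Sigma_U,x)$ and $A(U)/U\cong\Mod(\Sigma_U)$ (Chapter 8).
\item If $R$ has genus at least two, then $\Mod(R)$ is generated by finitely many twists about nonseparating curves, and it acts transitively on the isotopy classes of such curves. The same holds for $\Mod(\Sigma_U,x)$ (Chapters 1 and 4).
\item If $R$ has genus at least three, then $\Mod(R)$ is perfect (Chapter 5).
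\item The group $A(U)$ acts on $H_1(U;\Z)$ through the full symplectic group (Chapter 6). It is therefore transitive on the nonzero vectors of $H_1(U;\F_p)$, and on the normal subgroups of $U$ of index $p$.
\end{enumerate}

We also need Lickorish's generators, in a form which does not refer to a picture.

\begin{lemma}\label{lickorish}
Let $S$ be a closed oriented surface of genus $r$, and let $H_1,\ldots,H_r\subset S$ be disjoint one-holed tori. Let $\delta_1,\ldots,\delta_{r-1}$ be disjoint embedded arcs, where $\delta_i$ joins $\partial H_i$ to $\partial H_{i+1}$ and is otherwise disjoint from the $H_j$. Let $c_i$ be the band sum of a nonseparating curve in $H_i$ and a nonseparating curve in $H_{i+1}$, along an arc in $H_i\cup\delta_i\cup H_{i+1}$. Then $\Mod(S)$ is generated by the images of the groups $\Mod(H_i)$ and the twists $T_{c_i}$.
\end{lemma}

\begin{proof}
See Appendix \ref{app}.
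\end{proof}

\section{Generators of the $p$-Commensurator}

\subsection{A Symmetric Surface}

Fix $h\geq 4$, and let $R$ be a compact oriented surface of genus $h-1$ with one boundary component. The group $\Lambda:=\Z^2/p\Z^2$ acts by translation on the torus $\R^2/p\Z^2$, on which we use coordinates $(x,y)$. For each $v\in\Lambda$, remove the open disc of radius $1/10$ centered at $v$ and glue in a copy $R_v$ of $R$, compatibly with translations. We obtain a closed oriented surface $S$ with a free action of $\Lambda$, and $S/\Lambda$ has genus $h$. We denote by $a$ and $b$ the homeomorphisms of $S$ given by $(1,0)$ and $(0,1)$.

\begin{prop}\label{key}
The group $\Mod(S)$ is generated by the classes of the orientation-preserving homeomorphisms which commute with $a$, together with the classes of those which commute with $b$.
\end{prop}

\begin{proof}
Let $M$ be the subgroup generated by these classes. For $i,j\in\Z/p\Z$, let $X_j\subset S$ be the part of $S$ lying over the annulus $|y-j|\leq 2/5$, and let $Y_i$ be the part lying over $|x-i|\leq 2/5$. We call these subsurfaces \emph{strips}. Each is connected, of genus $p(h-1)$. The $X_j$ are disjoint and are permuted cyclically by $b$, and the $Y_i$ are disjoint and are permuted cyclically by $a$. Given $f$ supported in some $X_j$ and $f'$ supported in some $Y_i$, we set
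$$f^{(b)}:=\prod_{k=0}^{p-1}b^kfb^{-k},\qquad f'^{(a)}:=\prod_{k=0}^{p-1}a^kf'a^{-k}.$$
The first commutes with $b$ and agrees with $f$ on $X_j$, and the second commutes with $a$ and agrees with $f'$ on $Y_i$. Both classes lie in $M$.

We first show that $M$ contains the image of $\Mod(R_v)$ for every $v$. Let $f$ and $f'$ be supported in $R_v$. Then $f^{(b)}$ is supported in the $R_w$ with $w$ in the column of $v$, while $f'^{(a)}$ is supported in the $R_w$ with $w$ in the row of $v$. The row and the column meet only in $v$, so that
$$[f^{(b)},f'^{(a)}]=[f,f'].$$
Since $R$ has genus at least three, the claim follows from (M3).

Next, we show that $M$ contains the twist about every curve contained in a strip. Let $c$ be a curve in $X_j$ which does not separate $X_j$, and let $c_0$ be a nonseparating curve in some $R_v\subset X_j$. By (M2) there is a homeomorphism $f$ supported in $X_j$ with $f(c_0)$ isotopic to $c$. Therefore
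$$T_c=f^{(b)}\,T_{c_0}\,(f^{(b)})^{-1}\in M.$$
By (M2) again, $M$ contains the image of $\Mod(X_j)$. The argument for $Y_i$ is the same.

It remains to find the generators of Lemma \ref{lickorish} inside strips. The curves
$$\mu:=\{y=-1/3\}\subset X_0,\qquad \lambda:=\{x=-1/3\}\subset Y_0$$
meet once. Let $H_1$ be the closed $1/20$-neighborhood of $\mu\cup\lambda$. This is a one-holed torus, and $\Mod(H_1)$ is generated by $T_\mu$ and $T_\lambda$, which lie in $M$.

List the points of $\{0,\ldots,p-1\}^2$ as $v_1=(0,0),v_2,\ldots,v_{p^2}$, in such a way that consecutive points are at distance one in $\R^2$. Choose $h-1$ disjoint one-holed tori in the interior of each $R_{v_k}$, and number them $H_2,\ldots,H_r$ in order of increasing $k$. Here $r=1+p^2(h-1)$ is the genus of $S$. We choose the arcs $\delta_i$ as follows. The arc $\delta_1$ runs up the line $x=0$ from $\partial H_1$ to $R_{v_1}$, and continues inside $R_{v_1}$. If $H_i$ and $H_{i+1}$ lie in the same $R_{v_k}$, then $\delta_i$ lies there too. Otherwise $\delta_i$ passes from $R_{v_k}$ to $R_{v_{k+1}}$ along the segment $[v_k,v_{k+1}]$. The complement of the tori in $R_{v_k}$ is connected, and remains so when cut along arcs joining distinct boundary components, so the $\delta_i$ can be chosen disjoint.

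For $i\geq2$, the set $H_i\cup\delta_i\cup H_{i+1}$ lies in the interior of a single strip. Hence $M$ contains $T_{c_i}$ and the image of $\Mod(H_i)$, as well as the image of $\Mod(H_r)$. For $c_1$ we take the band sum of $\mu$ and a nonseparating curve in $H_2$, along an arc which starts on $\mu$ and follows the line $x=0$ and then $\delta_1$. This curve lies in $X_0$, so $T_{c_1}\in M$. Lemma \ref{lickorish} now gives $M=\Mod(S)$.
\end{proof}

The device of isolating a small support by a commutator of two periodic elements is familiar from topological full groups (cf. \cite{Ma}).

\begin{cor}\label{step}
Let $n\geq1$, and assume that the $p$-open subgroups of level $n-1$ have genus at least four. Then there exist $p$-open subgroups $U_a,U_b$ of level $n$ and $V$ of level $n+1$ such that
$$A(V)\leq\langle A(U_a),A(U_b)\rangle.$$
\end{cor}

\begin{proof}
Choose $U$ of level $n-1$, construct $S$ with $h=g_U$, and identify $\Sigma_U$ with $S/\Lambda$ as oriented surfaces. Then $U$ acts on the universal cover of $S$. Let $V$, $U_a$ and $U_b$ be the subgroups of $U$ consisting of the lifts of the elements of $\{1\}$, $\langle a\rangle$ and $\langle b\rangle$, respectively. They are $p$-open of the stated levels, and $\Sigma_V=S$.

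Let $f$ be an orientation-preserving homeomorphism of $S$ commuting with $a$. Any lift of $f$ to the universal cover normalizes both $V$ and $U_a$. It therefore defines an element of $A(U_a)\cap A(V)$, whose image in $\Mod(S)$ is the class of $f$. The same holds with $b$ in place of $a$. By Proposition \ref{key}, the group $A(V)\cap\langle A(U_a),A(U_b)\rangle$ maps onto $\Mod(S)=A(V)/V$. It also contains $V$, since $V\leq U_a\leq A(U_a)$. Hence it equals $A(V)$.
\end{proof}

\subsection{Finite Generation}

For $n\geq0$, let $\Gamma_n$ be the subgroup of $\Gamma$ generated by the groups $A(U)$ with $U$ of level at most $n$, and put $\Gamma_{-1}:=\{1\}$.

\begin{lemma}\label{trans}
Any two $p$-open subgroups of level $n$ are conjugate under $\Gamma_{n-1}$. Moreover, $\Gamma=\bigcup_n\Gamma_n$.
\end{lemma}

\begin{proof}
The first claim is trivial for $n=0$. Let $U,U'$ have level $n\geq1$, and choose $W,W'$ of level $n-1$ in which they are respectively normal. By induction there exists $\gamma\in\Gamma_{n-2}$ with $\gamma W\gamma^{-1}=W'$. Then $\gamma U\gamma^{-1}$ and $U'$ are normal of index $p$ in $W'$, so they are conjugate under $A(W')$ by (M4).

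Now let $\gamma\in\Gamma$ be represented by $\varphi:U\to U'$. The groups $U$ and $U'$ have the same level $n$, so $U'=\gamma'U\gamma'^{-1}$ for some $\gamma'\in\Gamma_{n-1}$. By \eqref{conj}, the element $\gamma'^{-1}\gamma$ normalizes $U$, and thus lies in $A(U)\leq\Gamma_n$.
\end{proof}

\begin{thm}\label{fg}
The group $\Gamma$ is finitely generated. If $g\geq4$ and $U$ is a normal subgroup of $\pi$ of index $p$, then $\Gamma=\langle A(\pi),A(U)\rangle$.
\end{thm}

\begin{proof}
Assume $g\geq4$, and let $n\geq1$. By Corollary \ref{step}, $\Gamma_n$ contains $A(V)$ for one subgroup $V$ of level $n+1$. By Lemma \ref{trans} it contains $A(V)$ for all of them, so $\Gamma_{n+1}=\Gamma_n$. Therefore $\Gamma=\Gamma_1$, and $\Gamma_1=\langle A(\pi),A(U)\rangle$ because all subgroups of level one are conjugate under $A(\pi)$. Both $A(\pi)$ and $A(U)$ are finitely generated, by (M1) and (M2). If $g<4$, we first replace $\pi$ by a $p$-open subgroup of genus at least four.
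\end{proof}

\section{Normal Subgroups}

A nontrivial element of $\pi$ acts on suitable covers as a deck transformation which displaces a large subsurface. This allows us to apply the classical double commutator argument; compare the treatment of periodic mapping classes by Lanier and Margalit (\cite{LM}). Some care is needed with base points.

\begin{lemma}\label{displace}
Let $N$ be a nontrivial normal subgroup of $\Gamma$. Then there exist $p$-open subgroups $V\subsetneq U$ such that $g_U\geq4$ and $A(V)\leq N$.
\end{lemma}

\begin{proof}
Let $\nu\in N\smallsetminus\{1\}$ be represented by $\varphi$, and choose $u$ with $\varphi(u)\neq u$. By \eqref{conj}, the element $[\nu,u]=\varphi(u)u^{-1}$ is a nontrivial element of $N\cap\pi$. Passing to a power, we obtain a nontrivial element $\gamma\in N$ lying in a $p$-open subgroup $W_0$ of genus at least four. The subgroups $W_{i+1}:=W_i^p[W_i,W_i]$ are $p$-open and have trivial intersection. Hence there is a term $U=W_i$ such that $\gamma$ lies in $U$ and has nonzero image in $H_1(U;\F_p)$.

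The intersection form is nondegenerate modulo $p$, so there is an oriented nonseparating curve $\beta\subset\Sigma_U$ whose intersection number $\langle\gamma,\beta\rangle$ is prime to $p$. Let $R\subset\Sigma_U\smallsetminus\beta$ be a subsurface of genus three with one boundary component. Choose the base point outside $R$, and represent $\gamma$ by a loop $\omega$ which meets $\partial R$ in a finite number $t$ of points. Choose $k\geq1$ with $p^k>2t$, and set
$$V:=\ker\bigl(U\to\Z/p^k\Z,\ \ u\mapsto\langle u,\beta\rangle\bigr).$$
The element $\gamma$ acts on the universal cover, and induces a generator $\tau$ of the deck group of $\Sigma_V\to\Sigma_U$. Since $R$ misses $\beta$, its preimage in $\Sigma_V$ consists of $p^k$ disjoint copies of $R$, which $\tau$ permutes cyclically.

Let $\widetilde\omega$ be the lift of $\omega$ to the universal cover which runs from the base point $\widetilde x$ to $\gamma\widetilde x$. Its image $\omega'$ in $\Sigma_V$ meets at most $t$ of the copies of $R$. We may therefore choose a copy $R'$ such that $\omega'$ misses both $R'$ and $\tau R'$.

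For a homeomorphism $f$ of $\Sigma_V$ supported in $R'\cup\tau R'$, let $\widetilde f$ be the lift which fixes $\widetilde x$, and let $\overline f\in A(V)$ be the automorphism it induces. The map $f\mapsto\overline f$ is a homomorphism. As $f$ fixes $\omega'$ pointwise, $\widetilde f$ fixes $\widetilde\omega$ pointwise, and in particular fixes $\gamma\widetilde x$. Now suppose that $f$ is supported in $R'$. Then $\gamma\widetilde f\gamma^{-1}$ and $\widetilde{\tau f\tau^{-1}}$ are lifts of $\tau f\tau^{-1}$ which both fix $\gamma\widetilde x$, so they are equal. Consequently
$$[\,\overline f,\gamma]=\overline f\cdot\overline{\tau f^{-1}\tau^{-1}}\in N.$$
If $f'$ is also supported in $R'$, then it commutes with $\tau f^{-1}\tau^{-1}$, and we obtain
$$[\,\overline f,\overline{f'}\,]=\bigl[[\,\overline f,\gamma],\overline{f'}\,\bigr]\in N.$$
By (M3), $N$ contains the image of $\Mod(R')$ in $A(V)$, and hence a twist about a nonseparating curve. By (M1) and (M2), the conjugates of this twist generate $A(V)$.
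\end{proof}

\begin{thm}\label{simple}
The group $\Gamma$ is simple.
\end{thm}

\begin{proof}
Let $N$ be a nontrivial normal subgroup, let $V$ be as in Lemma \ref{displace}, and let $n$ be its level. Then $n\geq1$, and the subgroups of level $n-1$ have genus at least four. By normality and Lemma \ref{trans}, if $N$ contains $A(W)$ for one subgroup $W$ of a given level, it does so for all subgroups of that level. Corollary \ref{step} and induction now show that $N$ contains $A(W)$ for every $W$ of level at least $n$. These groups generate $\Gamma$, by Lemma \ref{trans} applied to $V$ in place of $\pi$.
\end{proof}

\section{Simple Envelopes}

\subsection{Surface Groups}

Let $\Pi$ be the pro-$p$ completion of $\pi$. For $U$ $p$-open, the closure $\wh U$ of $U$ in $\Pi$ is the pro-$p$ completion of $U$. We have $\wh U\cap\pi=U$, and every open subgroup of $\Pi$ is of the form $\wh U$. The abelianization of $\wh U$ is $H_1(U;\Z_p)$, and its quotient by the Frattini subgroup $\Phi(\wh U)$ is $H_1(U;\F_p)$.

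\begin{lemma}\label{qz}
No nontrivial element of $\Pi$ centralizes an open subgroup.
\end{lemma}

\begin{proof}
Suppose that $z\neq1$ centralizes $\wh U$. Shrinking $U$, we may assume that $\wh U$ is normal in $\Pi$ and does not contain $z$. Write $\langle z\rangle\wh U=\wh{U'}$. The nontrivial finite group $U'/U\cong\wh{U'}/\wh U$ acts trivially on $H_1(U;\Q_p)$, so $H_1(U;\Q_p)\cong H_1(U';\Q_p)$. This contradicts $g_U>g_{U'}$.
\end{proof}

Let $\Comm(\Pi)$ be the group of germs of continuous isomorphisms between open subgroups of $\Pi$. By Lemma \ref{qz}, inner automorphisms embed $\Pi$ in $\Comm(\Pi)$, and the analog of \eqref{conj} holds. There is a unique group topology on $\Comm(\Pi)$ for which $\Pi$ is an open subgroup with its given topology (\cite{BEW}). Passing to completions gives a homomorphism $\Gamma\to\Comm(\Pi)$, which is injective on $\pi$ and hence injective by Theorem \ref{simple}.

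\begin{defn}
We let $G$ denote the subgroup of $\Comm(\Pi)$ generated by $\Gamma$ and $\Pi$.
\end{defn}

We will use the following observation of Serre: if $x_1,\ldots,x_d$ topologically generate a pro-$p$ group $P$, then every element of the closed commutator subgroup of $P$ has the form
\begin{equation}\label{serre}
[x_1,u_1]\cdots[x_d,u_d],\qquad u_i\in P
\end{equation}
(see the proof of Proposition 1.19 of \cite{DDMS}). Results of this kind were applied to locally compact simple groups by Nikolov (\cite{Ni}).

\begin{thm}\label{envelope}
The group $G$ is a compactly generated simple envelope of $\Pi$.
\end{thm}

\begin{proof}
By Theorem \ref{fg}, $G$ is generated by $\Pi$ and a finite set. Let $N$ be a nontrivial normal subgroup of $G$, not assumed closed. A nontrivial element of $N$ is represented by an isomorphism $\psi$ with $\psi(w)\neq w$ for some $w$, and then $z:=\psi(w)w^{-1}$ is a nontrivial element of $N\cap\Pi$. The Frattini series of $\Pi$ has trivial intersection, so $z\in\wh U\smallsetminus\Phi(\wh U)$ for some $p$-open $U$.

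The group $A(U)$ normalizes $N$ and $\wh U$. By (M4), $N\cap\wh U$ therefore maps onto $\wh U/\Phi(\wh U)$, and contains a finite set of topological generators of $\wh U$. By \eqref{serre}, $N$ contains the closed commutator subgroup of $\wh U$. In particular $N\cap\Gamma$ contains $[U,U]\neq\{1\}$, and Theorem \ref{simple} gives $\Gamma\leq N$.

Now $N$ contains $\pi$, so by \eqref{serre} it contains the closed commutator subgroup of $\Pi$. It also contains $[f,u]$ for all $f\in A(\pi)$ and $u\in\Pi$. Let $x$ belong to a symplectic basis of $H_1(\pi;\Z)$, and let $f$ act as the transvection along $x$. As $u$ varies, the images of the elements $[f,u]$ in $H_1(\pi;\Z_p)$ fill out $\Z_p\,x$. Hence $N\cap\Pi$ maps onto the abelianization of $\Pi$. We conclude that $\Pi\leq N$, and $N=G$.
\end{proof}

\begin{cor}
Assume $g\geq4$, and let $\wh U$ be an open subgroup of index $p$ in $\Pi$. The only subgroup of $\wh U$ which is invariant under all continuous automorphisms of $\wh U$ and of $\Pi$ is the trivial one.
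\end{cor}

\begin{proof}
Such a subgroup is normalized by $\Pi$, $A(\pi)$ and $A(U)$. By Theorem \ref{fg}, it is a proper normal subgroup of $G$.
\end{proof}

\subsection{Demushkin Groups}

A pro-$p$ group $D$ is a \emph{Demushkin group} if $H^1(D,\F_p)$ is finite, $H^2(D,\F_p)$ is one-dimensional, and the cup product on $H^1(D,\F_p)$ is nondegenerate. We recall three facts about an infinite Demushkin group $D$ (see \cite{NSW}, Chapter III, and \cite{La}).

\begin{enumerate}[(D1)]
\item $D$ is a Poincar\'e duality group of dimension two. Its dualizing module $I$ is isomorphic to $\Q_p/\Z_p$, with $D$ acting through a continuous character $\chi:D\to\Z_p^\times$.
\item For each $n\geq1$, there is an isomorphism of $D$-modules
$$I[p^n]\cong\varinjlim_W\operatorname{Hom}\bigl(H^2(W,\Z/p^n\Z),\Q/\Z\bigr).$$
Here $W$ runs over the open normal subgroups of $D$, the transition maps are dual to corestriction, and $D$ acts by conjugation.
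\item If $\chi$ is trivial, then $D$ is the pro-$p$ completion of the fundamental group of a closed orientable surface of genus at least one.
\end{enumerate}

\begin{prop}\label{orient}
If an infinite Demushkin group $D$ has a topologically simple envelope, then $\chi$ is trivial.
\end{prop}

\begin{proof}
Let $L$ be such an envelope. By cofinality, the limit in (D2) may be taken over all compact open subgroups $W$ of $L$. The group $L$ acts on this system by conjugation, and so acts on $I[p^n]\cong\Z/p^n\Z$. We obtain a homomorphism $L\to(\Z/p^n\Z)^\times$ extending $\chi$ modulo $p^n$. Its kernel is an open normal subgroup, which is nontrivial because $L$ is infinite. The kernel is therefore $L$, for every $n$.
\end{proof}

\begin{thm}\label{demushkin}
Let $D$ be an infinite Demushkin pro-$p$ group. The following are equivalent:
\begin{enumerate}[(i)]
\item $D$ has a compactly generated simple envelope;
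\item $D$ has a compactly generated topologically simple envelope;
\item $D$ is the pro-$p$ completion of the fundamental group of a closed orientable surface of genus at least two.
\end{enumerate}
If $D$ is nonabelian and these conditions fail, then $D$ has no topologically simple envelope at all.
\end{thm}

\begin{proof}
Theorem \ref{envelope} shows that (iii) implies (i), and (i) clearly implies (ii). If $D$ has a topologically simple envelope $L$, then Proposition \ref{orient} and (D3) show that either (iii) holds or $D\cong\Z_p^2$. This proves the last assertion.

It remains to rule out $D\cong\Z_p^2$ when $L$ is compactly generated. This is a special case of the result of \cite{Wi} quoted in the introduction, and we give the short argument. Conjugation defines a homomorphism $L\to\mathrm{GL}(D\otimes\Q)$. Its kernel contains $D$, so it is open, and therefore equal to $L$. Thus every element of $L$ centralizes an open subgroup of $D$. Since $L$ is generated by $D$ and a finite set, some proper open subgroup of $D$ is central in $L$, which is a contradiction.
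\end{proof}

For example, let $K$ be a finite extension of $\Q_p$ containing the $p$-th roots of unity. Its maximal pro-$p$ Galois group is a Demushkin group for which $\chi$ is the cyclotomic character, so it has no topologically simple envelope.

\section{Finiteness Properties}

\subsection{The Weil--Petersson Class}

For $U$ $p$-open, let $\mathcal T(U)$ be the Teichm\"uller space of $\Sigma_U$, and let $\omega_U$ be its Weil--Petersson form. We write $\kappa_1$ for the first Miller--Morita--Mumford class. We need the following results.

\begin{enumerate}[(W1)]
\item For $V\leq U$, pullback of hyperbolic structures gives a smooth embedding $\mathcal T(U)\to\mathcal T(V)$, under which $\omega_V$ restricts to $[U:V]\,\omega_U$ (\cite{NS}, Section 9; \cite{BNS}).
\item The class of $\omega_U$ in $H^2(\Mod(\Sigma_U);\R)$ equals $c\,\kappa_1$, where $c\neq0$ does not depend on the genus (\cite{Wo}).
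\item Let $R$ be a surface of sufficiently large genus with one boundary component. Then $\kappa_1\in H^2(\Mod(R);\Q)$ is nonzero, and it is the pullback of $\kappa_1\in H^2(\Mod(S);\Q)$ for every embedding of $R$ in a closed surface $S$ (\cite{Mo}).
\end{enumerate}

The normalization of the Weil--Petersson form used below is that of \cite{NS} and \cite{BNS}.

\begin{thm}\label{notfp}
There is a homomorphism $H_2(\Gamma;\Z)\to\R$ whose image contains a subgroup isomorphic to $\Z[1/p]$. In particular, $\Gamma$ is not finitely presented.
\end{thm}

\begin{proof}
Let $C_\bullet$ be the direct limit, over all $p$-open $U$, of the complexes of smooth singular chains of $\mathcal T(U)$. Each $\mathcal T(U)$ is contractible, so $C_\bullet$ is a resolution of $\Z$. An orientation-preserving isomorphism $U\to U'$ induces a diffeomorphism $\mathcal T(U)\to\mathcal T(U')$ carrying $\omega_U$ to $\omega_{U'}$, compatibly with restriction. In this way $\Gamma$ acts on $C_\bullet$. By (W1), integration of the closed forms $\omega_U/(g_U-1)$ defines a $\Gamma$-invariant real $2$-cocycle on $C_\bullet$. Pulling back along an equivariant chain map from a free resolution of $\Z$, we obtain a class $\kappa\in H^2(\Gamma;\R)$.

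The group $A(U)$ preserves the subcomplex of chains of $\mathcal T(U)$, and acts on it through $\Mod(\Sigma_U)$. By (W2), the restriction of $\kappa$ to $A(U)$ is the pullback of $c\,\kappa_1/(g_U-1)$.

Fix $R$ as in (W3) and $z\in H_2(\Mod(R);\Z)$ with $\langle\kappa_1,z\rangle\neq0$. If the level $n$ of $U$ is large, we may embed $R$ in $\Sigma_U$ away from the base point. We then obtain a homomorphism $\Mod(R)\to A(U)\leq\Gamma$, and the image $z_n\in H_2(\Gamma;\Z)$ of $z$ satisfies
$$\langle\kappa,z_n\rangle=\frac{c\,\langle\kappa_1,z\rangle}{(g-1)\,p^n}.$$
This proves the first claim. The second follows because the second homology of a finitely presented group is finitely generated.
\end{proof}

\subsection{Compact Presentation}

To transfer Theorem \ref{notfp} to $G$, we must identify the intersection of $\Gamma$ with $\Pi$. Two elements of a closed orientable surface group which are conjugate in its pro-$p$ completion are already conjugate (Paris, \cite{Pa}). Moreover, an automorphism of such a group which preserves every conjugacy class is inner (Grossman, \cite{Gr}).

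\begin{lemma}\label{inter}
We have $\Gamma\cap\Pi=\pi$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma\cap\Pi$ be represented by $\varphi:V\to V'$, where we may assume that $V$ is normal in $\pi$. Then $V'=\gamma V\gamma^{-1}\leq\wh V\cap\pi=V$. Since $V$ and $V'$ have the same level, $\gamma\in A(V)$. Multiplying $\gamma$ by an element of $\pi\leq A(V)$, we may assume that $\gamma\in\wh V$. Every $v\in V$ is then conjugate to $\gamma v\gamma^{-1}$ in $\wh V$, hence in $V$. Thus $\gamma$ is an inner automorphism of $V$.
\end{proof}

\begin{thm}\label{notcp}
The group $G$ is not compactly presented.
\end{thm}

\begin{proof}
Suppose it is. Then $G$ acts on a simply connected simplicial complex with compact open stabilizers and finitely many orbits of simplices, namely a Rips complex of a Cayley--Abels graph (\cite{CH}, Chapter 8). The closure of $\Gamma$ contains $\Pi$, so $\Gamma$ is dense in $G$ and has the same orbits on simplices. By Lemma \ref{inter}, the stabilizers in $\Gamma$ are commensurable with $\pi$, and so are finitely presented. After a barycentric subdivision, Brown's criterion (\cite{Br}) shows that $\Gamma$ is finitely presented. This contradicts Theorem \ref{notfp}.
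\end{proof}

\section{Some Remarks}

\subsection{Dependence on the Genus}
The open subgroups of $\Pi$ have ranks $2+2p^n(g-1)$, for $n\geq0$. Hence the groups $G$ attached to genera $g$ and $g'$ can have isomorphic open subgroups only if $(g-1)/(g'-1)$ is a power of $p$. For each $p$ we therefore obtain infinitely many local isomorphism classes. None of these groups is linear over a field, since a finitely generated linear group is residually finite and $\Gamma$ is infinite and simple.

\subsection{Limits of the Method}
Proposition \ref{key} uses the perfectness of $\Mod(R)$, and so needs $h\geq4$. For $g=2,3$ we obtain finite generation by passing to a cover, and we do not determine whether $\Gamma=\Gamma_1$. Theorem \ref{notcp} concerns only the envelope constructed here: we do not know whether $\Pi$ has some other simple envelope which is compactly presented.

\appendix

\section{Proof of Lemma \ref{lickorish}}\label{app}

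By Theorem 4.13 of \cite{FM}, $\Mod(S)$ is generated by the twists about the Lickorish curves $l_i,m_i$ ($1\leq i\leq r$) and $c_i'$ ($1\leq i<r$). The curves $l_i$ and $m_i$ meet once, and the sets $l_i\cup m_i$ are disjoint. The curve $c_i'$ bounds a pair of pants $P_i$ together with $m_i$ and $m_{i+1}$, and the $P_i$ have disjoint interiors. The curves $l_j$ meet $P_i$ in two arcs, which join $c_i'$ to $m_i$ and to $m_{i+1}$. Consequently $P_i$ contains an arc from $m_i$ to $m_{i+1}$ missing all the $l_j$, and $c_i'$ is the band sum of $m_i$ and $m_{i+1}$ along this arc. Regular neighborhoods of the sets $l_i\cup m_i$, together with the parts of these arcs outside them, thus form a configuration of tori and arcs as in the lemma.

For any such configuration, the complement of the tori is a sphere with $r$ holes, and cutting it along the arcs $\delta_i$ yields a disc. Any two configurations therefore differ by an orientation-preserving homeomorphism of $S$, and we may assume that the given configuration is the one just described.

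Finally, consider a nonseparating curve in $H_i$ together with an arc joining it to a given point of $\partial H_i$. Cutting $H_i$ along the curve and the arc gives an annulus, so $\Mod(H_i)$ acts transitively on the isotopy classes of such pairs. It follows that $c_i'$ is the image of $c_i$ under an element of $\Mod(H_i)\times\Mod(H_{i+1})$. The subgroup in the statement thus contains $T_{c_i'}$, as well as $T_{l_i}$ and $T_{m_i}$, and so equals $\Mod(S)$. \qed

\end{document}
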